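\documentclass[12pt,letterpaper,reqno]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{lem}{\bf Lemma}
\newtheorem{thm}{\bf Theorem}
\newtheorem{quest}{\bf Question}

\newcommand\E{\mathbb{E}}
\newcommand\cL{\mathcal{L}}
\newcommand\cD{\mathcal{D}}
\newcommand\cM{\mathcal{M}}
\newcommand\cG{\mathcal{G}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\avg{\operatorname{avg}_\sigma}

\begin{document}

\title[The sum-product conjecture holds for almost all powers]
{The sum-product conjecture holds for almost all powers of a set}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $A$ be a large finite set of positive reals and let $A^t=\{a^t\,|\,a\in A\}$. We prove that for all but $O_{k,\epsilon}(1)$ rational $t\in[1,2]$, either the $k$-fold sumset or the $k$-fold product set of $A^t$ has at least $|A|^{k-\epsilon}$ elements, and we give an example with $\Omega(k)$ exceptions. If $A$ consists of integers, the same estimate holds for all but $O_{k,\epsilon}(1)$ natural numbers $t$.
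\end{abstract}

\maketitle

\section{Introduction}

A finite set of numbers is expected to grow quickly under addition or under multiplication. Write $kA$ and $A^{(k)}$ for the sets of sums and of products of $k$ elements of $A$. Erd\H{o}s and Szemer\'edi \cite{ES} conjectured that for fixed $k\ge2$ and $\epsilon>0$ every large set satisfies
\begin{equation}\label{eq:ES}
\max(|kA|,|A^{(k)}|)\ge |A|^{k-\epsilon}.
\end{equation}
Over the reals this is false. Bloom, Sawin, Schildkraut and Zhelezov \cite{BSSZ} disproved it for $k=2$, and showed that for large $k$ the correct exponent is $O(\log k/\log\log k)$. For $k=2$, after several improvements of Solymosi's $4/3$ \cite{S}, the exponent is known to lie between $1.3387$ and $1.8978$ \cite{JS}. For integers, Bourgain and Chang \cite{BC} proved that it tends to infinity with $k$, and P\'alv\"olgyi and Zhelezov \cite{PZ} obtained $\Omega(\log k/\log\log k)$. The exponent $k-\epsilon$ has been reached under strong extra hypotheses, such as a product set of nearly linear size \cite{C,BC,M,GGMT}.

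Zhelezov \cite{Z} showed that product sets of integers contain no long arithmetic progressions, and asked more generally how much additive structure a product set can hold. Here we ask in how many ways one multiplicative structure can be made to carry an additive one. The sets $A^t=\{a^t\,|\,a\in A\}$, $t>0$, all have the same multiplication table. We show that almost all of them obey the conjecture, with its full exponent and for any number of terms.

\begin{thm}\label{thm:main}
For $k\ge2$ and $\epsilon>0$ there is $C=C(k,\epsilon)$ with the following property. If $A$ is a finite set of at least $C$ positive real numbers, then for all but at most $C$ rational numbers $t\in[1,2]$ we have
$$\max\big(|kA^t|,\,|(A^t)^{(k)}|\big)\ge|A|^{k-\epsilon}.$$
\end{thm}

Nothing is assumed about $A$, and the number of exceptions does not grow with $|A|$. For comparison, counting solutions with Descartes' rule of signs bounds it only by $O_k(|A|^{k-\epsilon})$. Some exceptions must be allowed, as a variant of the construction in \cite{BSSZ} shows.

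\begin{thm}\label{thm:lower}
For every large $k$ there are arbitrarily large sets $A$ of positive reals such that $\max(|kA^t|,|(A^t)^{(k)}|)\le|A|^{k/2}$ for $\Omega(k)$ rational numbers $t\in[1,2]$.
\end{thm}

In Section 4 we treat sets of integers, the original setting of the conjecture. For these we bound the number of exceptions among \emph{all} natural exponents.

Our proof minimizes an entropy functional, an idea taken from Gowers, Green, Manners and Tao \cite{GGMT}. Entropy was applied to sets of moderate doubling by Cohen and Zakharov \cite{CZ}. The use of valuations to separate sums goes back to \cite{C,BC}. Combining estimates at all places of a number field by the product formula is a feature of recent work on distances and dot products \cite{O,Lu}.

\section{Notation}

\begin{enumerate}
\item $A.B=\{ab\,|\,a\in A,b\in B\}$. Throughout, $n=|A|$ is large and $L=\log n$. The letter $c$ denotes small positive constants, which may change from line to line. These and the constants in $O(\cdot)$ depend only on the parameters $a,k,M$ below and on any subscripts. They never depend on the field, the place or the exponents.

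\item Random variables take finitely many values. $H$ is entropy and $I$ is mutual information. We write $\xi'$ for an independent copy of $\xi$. A copy $\xi^*$ is \emph{resampled given $F$} if $\xi,\xi^*$ are independent and identically distributed given $F$.

If $H(\xi)\le y$ then $\Pr(\xi=\xi')\ge e^{-y}$, so some value of $\xi$ has probability at least $e^{-y}$. For an event $E$ we have $H(\xi|E)\le H(\xi)/\Pr(E)$. For independent variables in an abelian group we have \cite{KV}
\begin{equation}\label{eq:KV}
H(\xi_1+\xi_2+\xi_3)-H(\xi_1+\xi_2)\le H(\xi_2+\xi_3)-H(\xi_2).
\end{equation}
We write $\Pr(\tau|F)$ for the conditional probability of the value that $\tau$ actually takes. The negative part of a log-likelihood ratio has mean at most $1$, so
\begin{equation}\label{eq:density}
\Pr\big\{\Pr(\tau|\xi,F)>e^y\Pr(\tau|F)\big\}\le \big(I(\xi;\tau|F)+1\big)/y\qquad(y>0).
\end{equation}

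\item $K$ is a number field. For a place $v$, the absolute value $|\cdot|_v$ extends a standard one on $\mathbb{Q}$, and $d_v=[K_v:\mathbb{Q}_v]/[K:\mathbb{Q}]$. The archimedean weights add up to $1$. The height of $\alpha\in K^*$ is
$$h(\alpha)=\sum_v d_v\log^+|\alpha|_v=\sum_v d_v\log^+|1/\alpha|_v=\tfrac12\sum_v d_v\big|\log|\alpha|_v\big|,$$
and $h(\alpha-1)\le h(\alpha)+\log2$. For a random $\xi\in K^*$ put $s_v(\xi)=\E\big|\log|\xi/\xi'|_v\big|$. We write $\avg$ for the average over the embeddings $\sigma:K\to\mathbb{C}$, and $\sgn z=z/|z|$.

\item At a fixed place, $\cD_r$ is the partition into closed discs of radius $r$, or into squares of side $r/2$ in $\mathbb{C}$ if the place is archimedean. Its parts have diameter at most $r$, and any set of diameter $O(r)$ meets $O(1)$ parts.

The multiplicative analogue $\cM_r$, for $r<1$, consists of the cosets of $\{|z-1|\le r\}$. At an archimedean place we require $r\le1/2$ and use boxes with sides about $r/10$ in the coordinates $(\log|z|,\arg z)$. Any two points of a part satisfy $|z/z'-1|\le r$, and any set with this property meets $O(1)$ parts. We write $\cD_r(\xi)$ and $\cM_r(\xi)$ for the part containing $\xi$.
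\end{enumerate}

\section{Main Result}

We will prove the following more general statement about complex numbers.

\begin{thm}\label{thm:general}
For $0<a<1/2$ and $k\ge1$ there are $N$, $n_0$ and $\delta>0$ for which the following situation is impossible. The set $A\subset\mathbb{C}^*$ has size $n\ge n_0$. The natural numbers $m_1<\dots<m_N\le(1+\delta)m_1$ are such that the maps $x\mapsto x^{m_j}$ and $x\mapsto x^{m_j-m_i}$, $i<j$, are injective on $A$. Finally, there are nonempty sets $B\subset\mathbb{C}^*$ and $B_j\subset\mathbb{C}$ of size at most $n^k$ with
\begin{equation}\label{eq:hyp}
|A.B|\le n^{1-2a}|B|,\qquad |A^{m_j}+B_j|\le n^{1-2a}|B_j|\quad\text{for all }j.
\end{equation}
\end{thm}

Suppose we are in this situation. Consider the $\mathbb{Q}$-algebra generated by all these sets, and invert the elements of $A\cup B$ and all nonzero differences within $B$, the $B_j$ and the relevant powers of $A$. By the Nullstellensatz it maps to $\overline{\mathbb{Q}}$, and the map preserves the hypotheses. So we may assume that all the sets lie in a number field $K$, over whose degree we have no control.

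The proof has three parts. First, a single exponent $m$ forces the $m$th powers of the multiplicative structure to have boundedly many leading digits at every place (Lemma \ref{lem:rigid}). Next, two close exponents and the product formula show that this structure has height $O(1/m)$ (Lemma \ref{lem:height}). Finally, many close exponents contradict the equidistribution of numbers of small height.

We begin by showing that the fibres of a sum can be masked by independent noise.

\begin{lem}\label{lem:noise}
Let $\xi,\zeta$ be independent elements of an abelian group, each taking $n^{O(1)}$ values. Let $F$ be a random variable which determines $\xi+\zeta$, and let $\theta>0$. Then there is $V$, independent of $(\xi,\zeta,F)$, such that
$$I(\xi;\xi+V|F)\le\theta L.$$
Moreover, $V$ is a sum of $O_\theta(1)$ independent terms, each distributed as $\xi$ conditioned on a value of $F$.
\end{lem}
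\begin{proof}
Let $f(i,j)$ be the entropy of the sum of $i$ copies of $\xi$ and $j$ copies of $\zeta$, all independent. Two applications of (\ref{eq:KV}) give $f(2j,2j)\le3f(j,j)-f(j,0)-f(0,j)$. Take independent copies $(\xi_i,\zeta_i,F_i)$ and put $\Sigma=\xi_1+\dots+\xi_j$. Then
$$H(\Sigma|F_1,\dots,F_j)\le f(j,0)+f(0,j)-f(j,j)\le 2j\Big(\frac{f(j,j)}{j}-\frac{f(2j,2j)}{2j}\Big).$$
The bracket telescopes along powers of two and $f(1,1)=O(L)$. So the right side is at most $\theta jL$ for some $j=O_\theta(1)$. The $\xi_i$ are independent given the $F_i$, hence by symmetry $I(\xi_1;\Sigma|F_1,\dots,F_j)\le\theta L$. It remains to fix suitable values of $F_2,\dots,F_j$.
\end{proof}

Fix one exponent $m=m_j$. A \emph{configuration} consists of random variables $X\in A$, $W,V\in K^*$ and $Z\in K$ such that $(X,W)$, $Z$ and $V$ are independent. We always write
$$\Pi=XW,\qquad U=\Pi^m,\qquad \Omega=W^m,\qquad \cL=(W,\,X^m+Z).$$
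Given $\cL$, each of $X,Z,U$ determines the other two. If they are resampled given $\cL$, then
\begin{equation}\label{eq:step}
U^*-U=\Omega Y,\qquad\text{where } Y=Z-Z^*.
\end{equation}

A \emph{split} is a random variable $T$ such that $(X,W)$, $Z$, $V$ remain independent given $T$. The conditioned configurations are its \emph{cells}, and its \emph{cost} is
$$\Delta(T)=I(X;T|\cL)+I(W;T|\Pi,WV).$$
By the chain rule, costs add up when cells are split further. Given $M\ge2$, we call a configuration \emph{stable} if $I(T;X,W,Z,V)\le M\Delta(T)$ for every split $T$. We call it \emph{degenerate} if some value of $Z$ has probability at least $1/2$. We also allow configurations without $V$, in which case $V$ and $WV$ are deleted from all definitions and statements.

\begin{lem}\label{lem:split}
Every configuration has a split $T$ with stable cells such that
$$M\Delta(T)\le I(T;X,W,Z,V).$$
If $X$ is uniform on $A$ and independent of $W$, and $Z$ is uniform on $B_j$, then the degenerate cells of any split $T$ have total probability at most $2(\Delta(T)+1)/(aL)+2n^{-a}$.
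\end{lem}
\begin{proof}
The configurations supported on a given finite set form a compact set, on which
$$\Psi=H(X,W,Z,V)-MH(X|\cL)-MH(W|\Pi,WV)$$
is continuous. A split $T$ lowers the average of $\Psi$ by $I(T;X,W,Z,V)-M\Delta(T)$. The convex hull of the graph of $\Psi$ is compact, so some split minimizes this average. It is at least as good as the trivial split, and none of its cells can be improved. This is the first claim.

By (\ref{eq:hyp}), with probability at least $1-n^{-a}$ the law of $Z$ given $\cL$ is uniform on at least $n^a$ points. Let $z(T)$ be the most likely value of $Z$ in the cell $T$. Fano's inequality gives $\Pr(Z=z(T))\le (I(Z;T|\cL)+1)/(aL)+n^{-a}$, and the second claim follows.
\end{proof}

Let us say that $\xi$ is \emph{$M$-hidden} from $F$ if
$$I(\tau;\xi)\le M\,I(\tau;\xi|F)$$
whenever $\tau$ is a function of $\xi$ and of fresh independent randomness. This is a strong data processing inequality in the sense of \cite{AG}. Since $I(\tau;\xi|F)=H(\tau|F)-H(\tau|\xi)$, it persists when $F$ is replaced by a function of $F$. It implies that $H(f(\xi))\le MH(f(\xi)|F)$ for every function $f$.

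\begin{lem}\label{lem:stable}
In a stable configuration, $\xi$ is $M$-hidden from $F$ for each of the pairs
$$(\xi,F)=(U,\cL),\quad(Z,\cL),\quad(V,WV),\quad(W,WV),\quad(W,\Pi).$$
Moreover, let $E=E_1\cap E_2$, where $E_1$ depends on $(X,W)$ and $E_2$ on $Z$. For the first three pairs and any function $f$,
\begin{equation}\label{eq:cond}
H(f(\xi)|E)\le M\,H(f(\xi)|F,E)+3M/\Pr(E).
\end{equation}
\end{lem}
\begin{proof}
In each case a randomized function $\tau$ of $\xi$ is a split. One of the two terms of $\Delta(\tau)$ vanishes, namely the second for $\xi=U,Z$ and the first for $\xi=V,W$. The other is at most $I(\tau;\xi|F)$.

For (\ref{eq:cond}), use the split which reveals $1_{E_1}$, $1_{E_2}$ and, if $E$ occurs, $f(\xi)$. Its entropy is at least $\Pr(E)H(f(\xi)|E)$, and its cost is at most $4\log2+\Pr(E)H(f(\xi)|F,E)$.
\end{proof}

\begin{lem}\label{lem:hidden}
Let $\xi$ be $M$-hidden from $F$, let $\xi^*$ be resampled given $F$, and fix a place.
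\begin{enumerate}
\item[(a)] $\E|f(\xi)-f(\xi')|\le M\,\E|f(\xi)-f(\xi^*)|$ for real functions $f$. In particular, if $\xi,\zeta\in K^*$ and $F=\xi\zeta$, then $s_v(\xi)\le2Ms_v(\zeta)$.
\item[(b)] If $\xi\in K$ and $\Pr(|\xi-\xi'|>r)\ge\alpha$, then $\Pr(|\xi-\xi^*|>c\alpha r)\ge c\alpha$.
\item[(c)] There is $\eta=\eta(M)\in(0,\frac1{4M}]$ with the following property. If $E$ depends on $\xi$ and $E'$ on $F$, and if $\Pr(E)\le\eta$ and $\Pr(E\setminus E')\le\Pr(E)/(2M)$, then $\Pr(E)\le\Pr(E')/64$.
\end{enumerate}
\end{lem}
\begin{proof}
For a real function $f$ with mean zero, let $\tau=\pm1$ have conditional mean $\gamma f(\xi)$. Comparing the terms of order $\gamma^2$ as $\gamma\to0$ gives $\operatorname{Var}f\le M\,\E\operatorname{Var}(f|F)$, that is,
$$\E|f(\xi)-f(\xi')|^2\le M\,\E|f(\xi)-f(\xi^*)|^2.$$
Apply this to the indicators of $\{f>y\}$ and integrate over $y$ to get the first part of (a). If $F=\xi\zeta$ then $\xi/\xi^*=\zeta^*/\zeta$, and $\E\big|\log|\zeta^*/\zeta|\big|\le2s_v(\zeta)$ by the triangle inequality.

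For (b), apply it to the indicators of the parts of $\cD_r$ and add up. It follows that $\cD_r$ separates $\xi$ from $\xi^*$ with probability at least $\alpha/M$. This suffices at a finite place. At an archimedean place, translate the grid at random. Two points at distance $\theta r$ are then separated with probability $O(\theta)$, and (b) follows.

For (c), let $p=\Pr(E)$ and suppose that $\Pr(E')<64p$. Since the binary entropy of $x$ is at most $x\log(e/x)$,
$$p\log\frac1p\le H(1_E)\le MH(1_E|1_{E'})\le Mp\log(64e)+\frac p2\log\frac{2eM}{p}.$$
This is false for small $p$.
\end{proof}

The next lemma says that $s_v(W)$ cannot come from rare events.

\begin{lem}\label{lem:moment}
In a stable configuration with $V$, let $\mu$ be a median of $\log|W|_v$. Then $\E(\log|W|_v-\mu)^2=O(s_v(W)^2)$.
\end{lem}
\begin{proof}
Let $x$ and $y$ be $\log|W|_v$ and $\log|V|_v$ minus their medians. They are independent, and $WV$ determines $x+y$. Put $p(r)=\Pr(|x|>r)+\Pr(|y|>r)$, and let $r_0\ge0$ be minimal with $p(r_0)\le\eta$.

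For $r\ge r_0$, Lemma \ref{lem:hidden}(c) applies to $E'=\{|x+y|>2r\}$ and to each of $E=\{|x|>4r\}$ and $E=\{|y|>4r\}$. Since $\Pr(E')\le p(r)$, we get $p(4r)\le p(r)/32$, and so $\E x^2=O(r_0^2)$. On the other hand, by Lemma \ref{lem:hidden}(a),
$$\eta r_0\le\E|x|+\E|y|\le s_v(W)+s_v(V)\le(1+2M)s_v(W).\qedhere$$
\end{proof}

We now come to the main local statement.

\begin{lem}\label{lem:rigid}
Take a stable nondegenerate configuration with $V$, a place $v$ and a number $0<D\le m\,s_v(V)$. If $v$ is archimedean, assume that $D\ge2M$. Then
$$H\big(\cM_{e^{-D}}(V^m)\big)=O(1).$$
\end{lem}
\begin{proof}
At a finite place we may replace the absolute value by a power of it and rescale $D$, so we assume $D\ge2M$ in all cases. Put $\lambda=s_v(\Omega)$. By Lemma \ref{lem:hidden}(a) we have $2M\lambda\ge D$, and in particular $\lambda\ge1$. Let $\mu$ be a median of $\log|\Omega|$.

Let $\Omega^\circ$ be $\Omega$ resampled given $\Pi$. Then $\E\big|\log|\Omega/\Omega^\circ|\big|\ge\lambda/M$ by Lemma \ref{lem:hidden}(a). By Lemma \ref{lem:moment} and the inequalities of Paley--Zygmund and Chebyshev, with probability at least $c$ the numbers $\log|\Omega|$ and $\log|\Omega^\circ|$ differ by at least $\lambda/(2M)$ and are both within $O(\lambda)$ of $\mu$. By symmetry and pigeonholing there is $\rho>0$ with
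\begin{equation}\label{eq:overlap}
\Pr\big(|\Omega|\le\rho,\ |\Omega^\circ|\ge\rho e^{\lambda/(4M)}\big)\ge c.
\end{equation}

Suppose that $Z$ lies in one part of $\cD_r$ with probability at least $\alpha$. If this happens and $|\Omega|\le\rho_1$, then $\cL$ confines $U=\Omega(X^m+Z)-\Omega Z$ to a set of diameter at most $r\rho_1$. Since $Z$ is independent of $(U,\Omega)$, inequality (\ref{eq:cond}) gives
\begin{equation}\label{eq:Ubound}
H\big(\cD_{r\rho_1}(U)\,\big|\,|\Omega|\le\rho_1\big)=O_\alpha(1)\qquad\text{whenever }\Pr(|\Omega|\le\rho_1)\ge c.
\end{equation}
Take $\rho_1=\rho$ and condition further on the event in (\ref{eq:overlap}). As $(U,\Omega^\circ)$ has the same law as $(U,\Omega)$, we find a part $Q$ of $\cD_{r\rho}$ for which the event
$$E=\{U\in Q,\ |\Omega|\ge\rho e^{\lambda/(4M)}\}$$
has probability at least $c_\alpha$. On $E$, the variable $\cL$ confines $Z=(X^m+Z)-U/\Omega$ to a set of diameter at most $r'=re^{-\lambda/(4M)}$. So (\ref{eq:cond}) gives $H(\cD_{r'}(Z))=O_\alpha(1)$, and we can repeat the argument with $r'$ in place of $r$.

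Let $r_0$ be the least radius of a closed disc which contains $Z$ with probability at least $1/2$. It is positive by nondegeneracy. Starting from $r_0$, we conclude that for any fixed $\Lambda>0$,
\begin{equation}\label{eq:Zbound}
H(\cD_r(Z))=O_\Lambda(1),\qquad\text{where now }r=r_0e^{-\Lambda\lambda}.
\end{equation}

Next, resample given $\cL$. We have $\Pr(|Z-Z'|>r_0/2)\ge1/2$, so Lemma \ref{lem:hidden}(b) gives $\Pr(|Y|\ge cr_0)\ge c$. By Lemma \ref{lem:moment} there is a constant $\Lambda_1$, independent of $\Lambda$, such that with probability at least $c$
$$|Y|\ge cr_0\quad\text{and}\quad e^{\mu-\Lambda_1\lambda}\le|\Omega|\le\rho_1:=e^{\mu+\Lambda_1\lambda}.$$
By (\ref{eq:Ubound}) and (\ref{eq:Zbound}), there is a subevent of probability at least $c_\Lambda$ on which $\cD_r(Z)$, $\cD_r(Z^*)$, $\cD_{r\rho_1}(U)$ and $\cD_{r\rho_1}(U^*)$ are all constant. For two outcomes in it, (\ref{eq:step}) gives $|Y_1-Y_2|\le2r$ and $|\Omega_1Y_1-\Omega_2Y_2|\le2r\rho_1$. Therefore
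$$\Big|\frac{\Omega_1}{\Omega_2}-1\Big|\le\frac{4r\rho_1}{|Y_1\Omega_2|}=O\big(e^{(2\Lambda_1-\Lambda)\lambda}\big),$$
which is at most $e^{-2M\lambda}\le e^{-D}$ when $\Lambda$ is a large constant.

Thus, with probability at least $c$, $\Omega$ lies in a fixed set whose ratios are all within $e^{-D}$ of $1$. On this event $WV$ confines $V^m=(WV)^m/\Omega$ to $O(1)$ parts of $\cM_{e^{-D}}$. The event is independent of $V$, so (\ref{eq:cond}) finishes the proof.
\end{proof}

Different exponents lead to different splits. The variable $V$ allows us to transfer the conclusions of Lemma \ref{lem:rigid} for two exponents to one distribution. The next lemma uses only (\ref{eq:hyp}) and the injectivity of $x\mapsto x^{m_j}$ for $j=1,2$. It does not need $m_1$ and $m_2$ to be close.

\begin{lem}\label{lem:two}
Let $X$ and $W$ be independent and uniform on $A$ and $B$. There is a random variable $F$ which determines $XW$, satisfies $H(X|F)\ge\frac32aL$, and has the following property. Condition on any value of $F$ and put $\alpha=X/X'$. Let $v$ be a place with $s_v(X)>0$, and with $m_1s_v(X)\ge1/c$ if $v$ is archimedean. Then
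\begin{equation}\label{eq:collide}
\Pr\big(\alpha\ne1\ \text{ and }\ |\alpha^{m_j}-1|_v\le e^{-cm_js_v(X)}\text{ for }j=1,2\big)\ge c.
\end{equation}
\end{lem}
\begin{proof}
Given $\Pi$, the variables $X$ and $W$ determine each other and take at most $n$ values. By (\ref{eq:hyp}), $H(W|\Pi)\ge2aL$. Lemma \ref{lem:noise}, in the group $K^*$, provides $V$ with $n^{O(1)}$ values and $I(W;WV|\Pi)\le aL/100$.

Take independent copies $V_1,V_2$ of $V$, and independent $Z_j$ uniform on $B_j$. Let $T_j$ be the split of $(X,W,Z_j,V_j)$ given by Lemma \ref{lem:split} for the exponent $m_j$. We make the triples $(Z_j,V_j,T_j)$ independent given $(X,W)$. Since $\Delta(T_j)=O(L)/M$, we can fix $M$ so large that $\Delta(T_j)\le aL/100$ and the cell $T_j$ is degenerate with probability at most $a/10$. Then
\begin{equation}\label{eq:leak}
I(W;T_1,T_2,WV_1,WV_2|\Pi)\le\sum_{j=1}^2 I(W;T_j,WV_j|\Pi)\le aL/25.
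\end{equation}

Given $F_0=(\Pi,T_1,T_2)$, the variables $W,V_1,V_2$ are independent, and $V_j$ has the same law as in the cell $T_j$. For each value of $F_0$, keep the laws of $V_1,V_2$ fixed and repeat the minimization in Lemma \ref{lem:split} for the functional $H(W)-2H(W|WV_1,WV_2)$ of the law of $W$. This refines $F_0$ to a variable $F_1$ such that, given any value of $F_1$, $W$ is $2$-hidden from $(WV_1,WV_2)$. The functional is at least $-H(W)$, so by (\ref{eq:leak})
$$H(W|F_1)\ge H(W|F_0)-2I(W;WV_1,WV_2|F_0)\ge2aL-2aL/25.$$

Condition on a value of $F_1$ for which neither cell $T_j$ is degenerate. By Lemma \ref{lem:hidden}(a), $s_v(W)\le4s_v(V_j)$. If $0<D\le m_js_v(W)/4$, with $D\ge2M$ for archimedean $v$, then Lemma \ref{lem:rigid} gives
\begin{equation}\label{eq:digits}
H\big(\cM_{e^{-D}}(W^{m_j})\big)\le2H\big(\cM_{e^{-D}}(W^{m_j})\,\big|\,WV_j\big)\le2H\big(\cM_{e^{-D}}(V_j^{m_j})\big)+O(1)=O(1).
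\end{equation}

Call a value of $W$ light if its probability given $F_1$ is at most $1/L$. Let $E$ be the event that neither cell is degenerate, that the light values have total probability at least $a/10$ given $F_1$, and that $W$ is light. Let $F$ reveal $F_1$, $1_E$ and, if $E$ fails, $W$. Passing from $F_1$ to $F$ loses at most $aL/5+aL/10+\log(2L)$ of the entropy of $W$. So $H(X|F)\ge\frac32aL$.

If $E$ fails then $X$ is determined and there is nothing to prove. Otherwise we have conditioned on an event of probability at least $a/10$, which multiplies $s_v(W)$ and the entropies in (\ref{eq:digits}) by at most a constant. Now $s_v(X)=s_v(W)$, and we take $D_j=c_0m_js_v(X)$ with a small constant $c_0$. With probability at least $c$, the numbers $W^{m_j}$ and $(W')^{m_j}$ lie in the same part of $\cM_{e^{-D_j}}$ for both $j$. Since $\alpha=W'/W$ and $\Pr(W=W')=O(1/L)$, we obtain (\ref{eq:collide}).
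\end{proof}

\begin{lem}\label{lem:height}
Let $X$ be uniform on $A$. If $\delta$ is small enough, there is $\widetilde W\in K^*$, independent of $X$, which takes $n^{O(1)}$ values, all of height $O(1/m_1)$, and satisfies $H(X|X\widetilde W)\ge aL/2$. The implied constants do not depend on $\delta$.
\end{lem}
\begin{proof}
Condition on a value of $F$ from Lemma \ref{lem:two}. Put $S=\sum_vd_vs_v(X)=2\E h(\alpha)$ and $l=m_2-m_1\le\delta m_1$. On the event in (\ref{eq:collide}) we have $\alpha^l\ne1$ and $|\alpha^l-1|_v\le e^{-cm_1s_v(X)}$, with an extra factor $4$ if $v$ is archimedean. The archimedean places excluded in Lemma \ref{lem:two} contribute $O(1)$ to $m_1S$. Summing over all places, we get
$$cm_1S-O(1)\le\E\big[1_{\alpha\ne1}\,h(\alpha^l-1)\big]\le lS/2+\log2.$$
For small $\delta$ this gives $S=O(1/m_1)$.

So for each value of $F$ there is $x_F\in A$ with $\E\,h(X/x_F)=O(1/m_1)$. By Markov's inequality, $h(X/x_F)=O(1/m_1)$ outside an event of probability at most $a/4$. Refine $F$ by revealing whether this event occurs and, if it does, revealing $X$. Then still $H(X|F)\ge aL$.

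Lemma \ref{lem:noise} now gives $\widetilde W$ with $I(X;X\widetilde W|F)\le aL/2$, and hence $H(X|X\widetilde W)\ge aL/2$. It is a product of $O(1)$ conditioned copies of $X$. After division by a constant, all its values have height $O(1/m_1)$.
\end{proof}

From now on we write $W$ for $\widetilde W$, so that $\Pi=XW$, and we put $b=a/32$. We show that for each exponent the arguments of the conjugates of $W^m$ can be weakly predicted from $\Pi$ and a little extra information.

\begin{lem}\label{lem:bias}
There is a constant $\beta>0$, independent of $\delta$ and $N$, with the following property. For each $m=m_j\le2m_1$ there are a random variable $\Theta$, an event $\cG$ and functions $g_\sigma(\Pi,\Theta)$ with $|g_\sigma|\le1$ such that
\begin{equation}\label{eq:bias}
\operatorname{Re}\E\big[1_\cG\avg\sgn(\sigma W^m)\,g_\sigma\big]\ge\beta.
\end{equation}
On $\cG$ we have $\Pr(W|\Pi)\le n^{-8b}$. Moreover, there are probability distributions $\pi_p$ such that for all $y,p,w$
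\begin{equation}\label{eq:dominate}
\Pr(\Theta=y,\ \cG\,|\,\Pi=p,W=w)\le O(n^{3b})\,\pi_p(y).
\end{equation}
\end{lem}
\begin{proof}
\emph{Step 1: the split.} Take an independent $Z$ uniform on $B_j$, and consider the configuration $(X,W,Z)$ without $V$. Since $H(W|\Pi)\ge aL/2$ and $W$ takes at most $n$ values given $\Pi$, the inequality $\Pr(W|\Pi)\le n^{-8b}$ holds with probability at least $a/5$.

Let $T_0$ be given by Lemma \ref{lem:split}. Given $T_i$, let $E_i$ be the event
$$\Pr(W|\Pi)\le n^{-8b}\quad\text{and}\quad\Pr(T_i|\Pi,W)\le n^b\Pr(T_i|\Pi).$$
In each cell this event depends only on $(X,W)$. We refine $T_i$ to $T_{i+1}$ by revealing $1_{E_i}$ and then applying Lemma \ref{lem:split} in every cell. Thus $\Delta(T_i)\le O(L)/M+2i$. By (\ref{eq:density}) and Lemma \ref{lem:split}, we can fix $M$ so that, for every fixed $i$ and large $n$, we have $\Pr(E_i)\ge a/6$ and $T_i$ is degenerate with probability at most $a/100$.

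Let $\theta$ be a small constant, to be chosen in Step 2. The numbers $I(W;T_i|\Pi)$ increase and are at most $L$, so $I(W;T_{i+1}|\Pi,T_i)\le\theta L$ for some $i\le1/\theta$. Put $T=T_{i+1}$, and call $(\Pi,W,T)$ \emph{safe} if
$$\Pr(W|\Pi)\le n^{-8b}\quad\text{and}\quad\Pr(T|\Pi,W)\le n^{2b}\Pr(T|\Pi).$$
By (\ref{eq:density}), the probability that $E_i$ holds and the triple is unsafe is $O(\theta)$. Call a cell \emph{good} if it is nondegenerate and the triple is unsafe with conditional probability at most $\sqrt\theta$. As $E_i$ is a union of cells, the good cells have total probability at least $a/10$. In Steps 2--4 we work inside one good cell, and a star means resampling given $\cL$.

\emph{Step 2: a common scale for $U$ and $Z$.} Every value of $\Omega$ has height $O(1)$. So at least half of the embeddings satisfy $\E\big|\log|\sigma\Omega|\big|=O(1)$, and we call these \emph{tame}. Fix a tame embedding and regard $K$ as a subfield of $\mathbb{C}$. Let $u_0,z_0$ be coordinatewise medians of $U,Z$, put
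$$p(r)=\Pr(|U-u_0|>r)+\Pr(|Z-z_0|>r),$$
and let $r_0$ be minimal with $p(r_0)\le\eta$. It is positive by nondegeneracy.

Given $\gamma>0$, choose $\Lambda=O_\gamma(1)$ so that $\Lambda^{-1}\le|\Omega|\le\Lambda$ fails with probability at most $\gamma/(8M)$. The number $\Sigma=(U-u_0)/\Omega+(Z-z_0)$ is determined by $\cL$. For $r\ge r_0$ let $E'=\{|\Sigma|>2\Lambda r\}$, so that $\Pr(E')\le p(r)+\gamma$. Let $E$ be either $\{|U-u_0|>4\Lambda^2r\}$ or $\{|Z-z_0|>4\Lambda^2r\}$. As $U$ and $Z$ are independent,
$$\Pr(E\setminus E')\le\eta\Pr(E)+\gamma/(8M).$$
So either $\Pr(E)\le\gamma/2$ or Lemma \ref{lem:hidden}(c) applies. Hence $p(4\Lambda^2r)\le\gamma+p(r)/4$, and iteration gives
\begin{equation}\label{eq:tight}
p(\Lambda'r_0)\le2\gamma\qquad\text{for some }\Lambda'=O_\gamma(1).
\end{equation}

On the other hand $p(r_0/2)>\eta$, so $\Pr(|\xi-\xi'|>r_0/4)\ge\eta/4$ for $\xi=U$ or $\xi=Z$. By Lemma \ref{lem:hidden}(b), (\ref{eq:step}) and tameness, $\Pr(|Y|\ge cr_0)\ge c$ in both cases. Together with (\ref{eq:tight}) and tameness, this gives a constant $c_1$, independent of $\theta$, such that with probability at least $c_1$
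\begin{equation}\label{eq:signal}
|Y|,\ |U^*-U|\ge c_1r_0\qquad\text{and}\qquad|Y|,\ |U-u_0|,\ |U^*-u_0|\le r_0/c_1.
\end{equation}
We fix $\theta$ so that also $2\sqrt\theta\le c_1/4$.

\emph{Step 3: a noisy copy of $Y$.} This step does not involve the embedding. Let $\theta'>0$ be small. Apply Lemma \ref{lem:noise} to $Z$, $X^m$ and $\cL$. Since $Z$ is $M$-hidden from $\cL$, the resulting noise $V_0$ satisfies
$$H(Z+V_0)-H(V_0)=I(Z;Z+V_0)\le M\theta'L,\qquad H(V_0)=O_{\theta'}(L).$$
By (\ref{eq:KV}), for some $J=O_{\theta'}(1)$ the sum of $J$ independent copies of $Z$ has entropy at most $2JM\theta'L$. The sum of $J$ copies of $Y=Z-Z^*$ has at most twice this entropy. So if $\nu$ is a sum of $J-1$ fresh independent copies of $Y$, then $I(Y;Y+\nu)\le4M\theta'L$.

Say that $\nu$ \emph{succeeds} if $\Pr(Y+\nu\,|\,Y)\le n^b\Pr(Y+\nu)$. Call a value of $Y$ \emph{regular} if, given this value, $\nu$ succeeds with probability at least $1/2$. By (\ref{eq:density}) we can fix $\theta'$, and with it $J$, so that $Y$ is irregular with probability at most $c_1/4$. The law of $Y$ is symmetric, so the set of regular values is symmetric too.

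Let $\chi$ be the indicator of the event that $Y$ is regular and both $(\Pi,W,T)$ and $(\Pi^*,W,T)$ are safe. Take independent copies $\nu_1,\dots,\nu_R$ of $\nu$, where $R$ is a constant chosen below, and put
$$G=Y+\nu_1+\dots+\nu_R,\qquad\Theta=(T,G).$$
In cells that are not good we put $G=0$. Let $\cG$ be the event that the cell is good, $\chi=1$ and some $\nu_i$ succeeds. In a good cell, for every $z$,
$$\Pr(G=z\text{ and some }\nu_i\text{ succeeds}\,|\,Y)\le Rn^b\Pr(G=z).$$
Combined with safety, this proves (\ref{eq:dominate}) with $\pi_p(t,z)=\Pr(T=t|\Pi=p)\Pr(G=z|T=t)$.

\emph{Step 4: the correlation.} Fix a tame embedding again, and let $\langle\cdot,\cdot\rangle$ be the real inner product on $\mathbb{C}$. The map
$$\phi(u)=\frac{u-u_0}{\sqrt{r_0^2+|u-u_0|^2}}$$
is the gradient of a convex function. Fix a real radial Schwartz function $\kappa$ with $\kappa(0)=1$ and spectrum in the disc of radius $1/2$. Then $\psi(z)=z\kappa(z)^2$ is odd and has spectrum in the unit disc. By (\ref{eq:tight}) we can take $r$ to be a large constant multiple of $r_0$ such that $\kappa(Y/r)\ge1/2$ on the event (\ref{eq:signal}) and
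\begin{equation}\label{eq:char}
\E\cos\langle\omega,Y\rangle\ge1-\frac1{10J}\qquad\text{for all }|\omega|\le1/r.
\end{equation}

Exchanging the two samples preserves $\chi$ and $\Omega$ and changes the sign of $Y$. Therefore
$$\E\big[\chi\sgn(\Omega)\psi(Y/r)\overline{\phi(U)}\big]=-\tfrac12\E\big[\chi\sgn(\Omega)\psi(Y/r)\overline{(\phi(U^*)-\phi(U))}\big].$$
By (\ref{eq:step}), $\sgn(\Omega)\psi(Y/r)$ is a nonnegative multiple of $U^*-U$. By convexity, the expression in the last expectation has nonnegative real part. This real part is at least $c$ when $\chi=1$ and (\ref{eq:signal}) holds, which has probability at least $c_1/2$. So the left side has modulus at least $c$. Fourier inversion of $\psi$ now gives $|\omega|\le1/r$ with
$$\big|\E\big[\chi\sgn(\Omega)\overline{\phi(U)}e^{i\langle\omega,Y\rangle}\big]\big|\ge c_2,$$
where $c_2$ does not depend on $R$.

Replacing $Y$ by $G$ in the exponential multiplies this expectation by $(\E\cos\langle\omega,Y\rangle)^{(J-1)R}$, which is at least $0.9^R$ by (\ref{eq:char}). Replacing $\chi$ by $1_\cG$ then changes it by at most $2^{-R}$. Fix $R$ so that $c_20.9^R\ge2\cdot2^{-R}$. Let $g_\sigma$ be a suitable unimodular multiple of $\overline{\phi(U)}e^{i\langle\omega,G\rangle}$ for good cells and tame $\sigma$, and zero otherwise. Then (\ref{eq:bias}) holds with $\beta=2^{-R}a/20$.
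\end{proof}

The last ingredient is Bilu's equidistribution theorem \cite{B}, in the following form. For every $\gamma>0$ there are $h_0>0$ and a finite set $\mathcal{E}$ such that $|\avg\sgn(\sigma\alpha)|\le\gamma$ for every nonzero algebraic number $\alpha\notin\mathcal{E}$ with $h(\alpha)\le h_0$.

\begin{proof} \textbf{[of Theorem \ref{thm:general}]}
Take $N=\lceil2/\beta^2\rceil$. Apply Lemma \ref{lem:bias} to each $m_j$, making the pairs $(\Theta_j,\cG_j)$ independent given $(\Pi,W)$. Put $f_j=1_{\cG_j}\sgn(\sigma W^{m_j})g_{j,\sigma}$. By (\ref{eq:bias}) and the Cauchy--Schwarz inequality, $\E\avg|\sum_jf_j|^2\ge N^2\beta^2$. Hence $\operatorname{Re}\E\avg f_j\overline{f_i}\ge\beta^2/2$ for some $i<j$. Put $l=m_j-m_i$. With probability at least $\beta^2/4$, both $\cG_i$ and $\cG_j$ occur and
\begin{equation}\label{eq:list}
\operatorname{Re}\avg\sgn(\sigma W^l)\,g_{j,\sigma}\overline{g_{i,\sigma}}\ge\beta^2/4.
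\end{equation}

Fix the values of $\Pi,\Theta_i,\Theta_j$. Let $w_1,\dots,w_q$ be the values of $W$ which are compatible with $\Pi$ and satisfy (\ref{eq:list}). Their $l$th powers are distinct, because $x\mapsto x^l$ is injective on $A$. By Lemma \ref{lem:height}, the ratios of these powers have height $O(\delta)$. Choose $\delta$ so small that Bilu's theorem applies to them with $\gamma=\beta^4/32$. Then
$$\frac{q^2\beta^4}{16}\le\avg\Big|\sum_{u=1}^q\sgn(\sigma w_u^l)\Big|^2\le q|\mathcal{E}|+\frac{q^2\beta^4}{32},$$
so $q=O(1)$.

On $\cG_i\cap\cG_j$ each of these values has probability at most $n^{-8b}$ given $\Pi$. Summing (\ref{eq:dominate}) for $i$ and $j$ over the values of $\Theta_i$ and $\Theta_j$, we see that $\cG_i$, $\cG_j$ and (\ref{eq:list}) hold together with probability $O(n^{-8b}\cdot n^{6b})$. For large $n$ this is less than $\beta^2/4$, a contradiction.
\end{proof}

\begin{proof} \textbf{[of Theorem \ref{thm:main}]}
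We may assume that $\epsilon<1$. Put $a=\epsilon/(2k)$. If $|kA^t|<n^{k-\epsilon}$, then $|(i+1)A^t|\le n^{1-2a}|iA^t|$ for some $1\le i<k$, and similarly for products.

If there are more than $N\lceil1/\delta\rceil$ exceptional rationals in $[1,2]$, then $N$ of them lie in an interval of length $\delta$. Write these as $m_j/q$ with a common denominator $q$. Then $A^{1/q}$ satisfies (\ref{eq:hyp}), with an iterated product set as $B$ and iterated sumsets as $B_j$. Power maps are injective on positive reals, so this contradicts Theorem \ref{thm:general}.
\end{proof}

It remains to give the example.

\begin{proof} \textbf{[of Theorem \ref{thm:lower}]}
We use the following facts from \cite[Section 3]{BSSZ}. Let $y\ge1$. In a totally real field of degree $d$, at most $(2y+1)^d$ integers have all conjugates in $[-y,y]$. At most $10(5y+1)^{d-1}$ units $u$ satisfy $\big|\log|\sigma u|\big|\le y$ for all $\sigma$. For some absolute constant $y_0$ there are such fields with $d$ arbitrarily large in which at least $2e^d$ units satisfy this condition with $y=y_0$.

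Embed such a field in $\mathbb{R}$, and let $A_0$ consist of the positive ones among these units, so that $|A_0|\ge e^d$. Put $q=\lfloor k/(8y_0)\rfloor$ and $A=A_0^q$. For $t=j/q$ with $q\le j\le2q$ we have $A^t=A_0^j$, and hence
$$|kA^t|\le(3ke^{k/4})^d,\qquad|(A^t)^{(k)}|=|A_0^{(k)}|\le10(5ky_0+1)^{d}.$$
For large $k$ both bounds are at most $e^{kd/2}\le|A|^{k/2}$.
\end{proof}

\section{The case of integers}

\begin{thm}\label{thm:integers}
For $k\ge2$ and $\epsilon>0$ there is $C=C(k,\epsilon)$ with the following property. If $A$ is a finite set of at least $C$ positive integers, or positive rationals, then $A^m$ satisfies (\ref{eq:ES}) for all but at most $C$ natural numbers $m$.
\end{thm}

In $\mathbb{Q}$ the primes carry at least half of the height. This lets us compare two exponents that are far apart, and Lemma \ref{lem:two} is all we need.

\begin{proof}
Let $m_1<m_2$ be exceptional, and put $g=\gcd(m_1,m_2)$ and $q=m_2/g$. It is enough to prove that $q=O(1)$, for then the ratio of any exceptional exponent to the smallest one takes $O(1)$ values.

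As before, (\ref{eq:hyp}) holds with $a=\epsilon/(2k)$. Apply Lemma \ref{lem:two} with $K=\mathbb{Q}$, and condition on a value of $F$ which does not determine $X$. Let $S=\sum_vs_v(X)=2\E h(\alpha)$. By the product formula $\sum_ps_p(X)\ge S/2>0$. Then (\ref{eq:collide}) shows that $\Pr(\alpha\ne1)\ge c$. Since a positive rational other than $1$ has height at least $\log2$, we have $S\ge c$.

Put $\gamma=\alpha^{2g}$. On the event in (\ref{eq:collide}) for a prime $p$, we have $\gamma\neq1$ and $\alpha^g\equiv1\pmod p$. So $\gamma\equiv1\pmod p$, and $\gamma\equiv1\pmod8$ if $p=2$. Lifting the exponent gives
$$|q|_p\,|\gamma-1|_p=|\gamma^q-1|_p\le|\alpha^{m_2}-1|_p\le e^{-cm_2s_p(X)}.$$
Summing over all primes, we obtain
$$cqgS-\log q\le\E\big[1_{\gamma\ne1}\,h(\gamma-1)\big]\le gS+\log2.$$
As $gS\ge c$, this forces $q=O(1)$.
\end{proof}

\section{Discussion}

Our results do not say which exponents are exceptional. In particular, they do not improve the known bounds for $A$ itself, and Theorem \ref{thm:integers} stops short of the Erd\H{o}s--Szemer\'edi conjecture for integers, which asserts that there are no exceptions. Over the reals no prescribed exponent can be excluded, since we may take roots of a counterexample.

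\medskip
\noindent\textbf{Remark.} Apply Theorem \ref{thm:main} to the sets $A^{2^i}$. It follows that for any large set $A$ of positive reals, only $O_{k,\epsilon}(\log x)$ natural numbers $m\le x$ are exceptional. In particular, $A^m$ satisfies (\ref{eq:ES}) for some $m=O_{k,\epsilon}(1)$.
\medskip

We needed the exponents to be rational in order to move all the sets into a number field while preserving the relation between them.

\begin{quest}
Does Theorem \ref{thm:main} hold for all real $t\in[1,2]$?
\end{quest}

The proof of Theorem \ref{thm:integers} uses the fact that a small $p$-adic neighbourhood of $1$ contains no other roots of unity. This fails in $\mathbb{C}$, which is why Theorem \ref{thm:main} is confined to a bounded range of exponents.

\begin{quest}
For a large set of positive reals, is the number of exceptions among all positive rationals bounded in terms of $k$ and $\epsilon$?
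\end{quest}

Finally, the iteration in Lemma \ref{lem:rigid} makes our constant $C(k,\epsilon)$ very large, while Theorem \ref{thm:lower} gives only a linear lower bound in $k$. It would be interesting to narrow this gap.

\end{document}
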